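# A short proof of the mixture theorem for hyperoptimal strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy is hyperoptimal if it earns strictly more than the value against every opposing strategy. Asadi, Brice and Henzinger proved that in absorbing games and in negative recursive games, if such a strategy exists, then one can be obtained by mixing two optimal memoryless strategies state by state. They also characterised when one exists. We give a short, self-contained proof covering both classes at once. It consists of a maximum principle and a greedy elimination of the opponent's strategies. We also show that the mixture theorem fails for general recursive games, a case they left open.

## 1. Introduction

### Setting

A *recursive game* has a finite state set $S$, an initial state $s_0$, and finite action sets $A$ for Ada and $B$ for Bertrand. In each round the players choose actions $a,b$ simultaneously, and the state moves from $s$ to $t$ with probability $\delta(t\mid s,a,b)$. We extend $\delta$ to mixed actions and to sets of states. For $f:S\to\mathbb R$ we write
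$$\delta f(s,x,y)=\sum_t\delta(t\mid s,x,y)f(t).$$

Each absorbing state $s$ has a reward $r(s)$, and we put $r=0$ at the other states. Ada's payoff is $\lim_n r(s_n)$. The game is *negative* if $r\le0$, and *absorbing* if $s_0$ is its only non-absorbing state.

Strategies may randomise and may depend on all past states and actions. A strategy is *memoryless* if it depends only on the current state. Let $\gamma(s,\sigma,\tau)$ be the expected payoff from $s$. The *value* is
$$v(s)=\sup_\sigma\inf_\tau\gamma(s,\sigma,\tau)=\inf_\tau\sup_\sigma\gamma(s,\sigma,\tau),$$
where the second equality is Everett's theorem [4]. A strategy $\sigma$ of Ada

- is *optimal from $s$* if $\gamma(s,\sigma,\tau)\ge v(s)$ for all $\tau$ (by default, $s=s_0$);
- *beats* $\tau$ if $\gamma(s_0,\sigma,\tau)>v(s_0)$;
- is *hyperoptimal* if it beats every $\tau$.

A *mixture* privately draws one of finitely many *components*, each with positive probability, and follows it forever. It is equivalent to a strategy by Kuhn's theorem [6], and its payoff is the weighted average of the payoffs of its components. So a mixture of optimal strategies is hyperoptimal as soon as every $\tau$ is beaten by some component.

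Given memoryless strategies $p$ and $q$, let $p_C$ play $p$ on the set $C$ and $q$ elsewhere. The *statewise mixture* of $p$ and $q$ is the uniform mixture of the $p_C$ over all sets $C$ of non-absorbing states. In other words, Ada tosses one private fair coin per state at the start.

Finally, define
$$c(s,x,b)=\delta v(s,x,b)-v(s),\qquad P_s=\{x\in\mathrm{Dist}(A): c(s,x,b)\ge0\text{ for all }b\in B\}.$$
An action $b$ is *critical* at $s$ if $c(s,x,b)=0$ for all $x$ in the polytope $P_s$. Let $N$ be the set of non-absorbing states of negative value.

### The known result

**Theorem A** (Asadi, Brice and Henzinger [1]).

1. *In an absorbing or negative game, if Ada has a hyperoptimal strategy, then she has one that is the statewise mixture of two optimal memoryless strategies $p$ and $q$. Each $q(s)$ may be any point in the relative interior of $P_s$.*
2. *In an absorbing game, she has a hyperoptimal strategy if and only if $v(s_0)<0$ and some $p\in P_{s_0}$ is stalling, meaning that $\delta(s_0\mid s_0,p,b)=1$ for every critical $b$.*
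3. *In a negative game, she has a hyperoptimal strategy if and only if $s_0\notin W$.*

The set $W$ is defined by an *auxiliary game* in which all states outside $N$ are absorbing. At $s\in N$, Ada picks a vertex $e$ of $P_s$, Bertrand picks a critical action $b$, and the next state has law $\delta(\cdot\mid s,e,b)$. A strategy of Bertrand is *winning* if it reaches $S\setminus N$ almost surely against every strategy of Ada. Then $W$ is the set of states from which he has a winning strategy.

To our knowledge, the proof in [1] is the only one. It treats the two classes separately, through fifteen lemmas. For negative games it transfers strategies between the game and the auxiliary game. It also imports two results on concurrent reachability games: the existence of memoryless almost-sure winning strategies [2], and a ranking of the states taken from a proof in [3], which rests on the fixed-point analysis of [2].

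### What is new

We prove all of Theorem A without those two results. Part 1 is proved in Sections 2 and 3, with no auxiliary game and no ranking. The proof has two steps.

- **Maximum principle.** Fix a memoryless strategy of Bertrand that plays critical actions. The states where optimal play gains most over the value form a set in which Ada can trap him.
- **Elimination.** Pool all strategies of Bertrand not yet beaten into one memoryless strategy, take a trap for it, and repeat. The traps are automatically disjoint, so they fit together into a single strategy $p$.

Parts 2 and 3 are short consequences (Section 4). We do not revisit the complexity applications in [1].

We also obtain three new statements. The first two concern the games of Theorem A.

- Ada has no hyperoptimal strategy exactly when a single memoryless strategy of Bertrand holds all her optimal strategies to the value.
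- If she has a hyperoptimal strategy, a mixture of at most $|N|+1$ memoryless strategies suffices. This bound is sharp.
- In a general recursive game, a hyperoptimal strategy may exist although no mixture of memoryless strategies is hyperoptimal (Section 5).

**Credit for ideas.** From [1] we take the polytopes $P_s$, the critical actions, and the use of an interior strategy $q$ to force critical actions while concealing a second strategy. Similar restrictions of the action sets appear earlier in [5]. Secretly mixing a safe strategy with a fully randomised one appears in [3]. The elimination step is in the spirit of the almost-sure reachability algorithm of [2], but it removes strategies rather than states. The maximum principle is the classical argument for subharmonic functions of a Markov chain.

## 2. Two standard lemmas

Versions of both lemmas appear in [1]. We prove them in full.

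**Lemma 1.** *Each $P_s$ is nonempty. If $\sigma$ is optimal from $s$, then its first mixed action $x$ lies in $P_s$. If moreover $b$ is critical at $s$ and $x(a)\,\delta(t\mid s,a,b)>0$, then the continuation $\sigma_{abt}$ of $\sigma$ after the history $(s,a,b,t)$ is optimal from $t$.*

*Proof.* Write $g(s,\sigma)=\inf_\tau\gamma(s,\sigma,\tau)\le v(s)$. Let $\sigma$ be any strategy, with first mixed action $x$. Bertrand can open with any $b$ and then give an almost best reply to the continuation. Hence
$$g(s,\sigma)\;\le\;\sum_{a,t}x(a)\,\delta(t\mid s,a,b)\,g(t,\sigma_{abt})\;\le\; v(s)+c(s,x,b).\tag{1}$$
Since $\sup_\sigma g(s,\sigma)=v(s)$, we get $\sup_x\min_b c(s,x,b)\ge0$. By compactness, $P_s\ne\emptyset$.

If $\sigma$ is optimal, the left side of (1) equals $v(s)$, so $x\in P_s$. For critical $b$, both inequalities are then equalities. So $g(t,\sigma_{abt})=v(t)$ in every term of positive weight. ∎

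Call a memoryless strategy $x$ of Ada *locally optimal* if $x(s)\in P_s$ for all $s$.

**Lemma 2.** *Suppose that $v\le0$ at all non-absorbing states. Then a locally optimal strategy $x$ is optimal from every state. It beats $\tau$ if either of the following events has positive probability under $(x,\tau)$:*

- *$c(s_m,x(s_m),b_m)>0$ in some round $m$, where $b_m$ is Bertrand's action;*
- *the play stays in $N$ from some round on.*

*Proof.* We have $\mathbb E\,v(s_{m+1})-\mathbb E\,v(s_m)=\mathbb E\,c(s_m,x(s_m),b_m)$. Summing gives, for any initial state $s_0$,
$$\mathbb E\,r(s_n)-v(s_0)=\sum_{m<n}\mathbb E\,c(s_m,x(s_m),b_m)+\mathbb E\,(r-v)(s_n).\tag{2}$$
The left side tends to $\gamma(s_0,x,\tau)-v(s_0)$. Every random variable on the right is non-negative, and $r-v>0$ on $N$. So the limit is non-negative, and it is positive in each of the two cases. ∎

## 3. Proof of the mixture theorem

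Fix $q(s)$ in the relative interior of $P_s$ for each $s$. An affine function that is non-negative on $P_s$ and zero at $q(s)$ is zero on all of $P_s$. Applied to $x\mapsto c(s,x,b)$ and to $x\mapsto x(a)$, this gives:

- **(Q1)** $c(s,q(s),b)>0$ if $b$ is not critical at $s$.
- **(Q2)** The support of every $x\in P_s$ is contained in the support of $q(s)$.

We say that a strategy $\tau$ of Bertrand *visits* a state $s$, or *uses* an action $b$ at $s$, if this happens with positive probability when $\tau$ is played against $q$ from $s_0$. We call $\tau$ *tight* if it uses only critical actions.

A *trap* for a memoryless strategy $y$ of Bertrand is a nonempty set $C\subseteq N$ of states visited by $y$, together with mixed actions $p(s)\in P_s$, such that
$$\delta(C\mid s,p(s),y(s))=1\qquad\text{for all }s\in C.$$

**Lemma 3** (maximum principle). *Let $y$ be a memoryless strategy of Bertrand. Suppose that $f:S\to\mathbb R$ satisfies $f(s_0)>0$, that $f\le0$ outside $N$, and that*
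$$f(s)\le\max_{x\in P_s}\delta f(s,x,y(s))\qquad\text{for every }s\in N\text{ visited by }y.\tag{3}$$
*Then $y$ has a trap on which $f>0$.*

*Proof.* Let $M>0$ be the maximum of $f$ over the states visited by $y$. Let $C$ be the set of visited states that attain it, so that $C\subseteq N$. For $s\in C$, let $p(s)$ be a vertex of $P_s$ attaining the maximum in (3).

By (Q2), the law $\delta(\cdot\mid s,p(s),y(s))$ is supported on visited states, where $f\le M$. By (3), the mean of $f$ under this law is at least $M$. So the law is supported on $C$. ∎

**Theorem 4.** *Suppose that the game is negative, or that all its non-absorbing states have negative value. The following are equivalent.*

- **(a)** *Ada has a hyperoptimal strategy.*
- **(b)** *Every memoryless strategy of Bertrand is beaten by some optimal strategy of Ada.*
- **(c)** *Every tight memoryless strategy of Bertrand has a trap.*
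- **(d)** *For some locally optimal $p$, the statewise mixture of $p$ and $q$ is hyperoptimal.*

*Proof.* The hypothesis ensures that Lemma 2 applies. It also ensures that no play from a state $s\notin N$ pays more than $v(s)$, because such a state is absorbing or has value $0$ in a negative game. The implications (d) ⇒ (a) ⇒ (b) are trivial.

**(b) ⇒ (c).** Let $y$ be tight and memoryless. Define
$$f(s)=\sup\{\gamma(s,\sigma,y)-v(s):\ \sigma\text{ optimal from }s\}.$$
This is finite, since payoffs are bounded and $q$ is optimal from $s$. We have $f\le0$ outside $N$, and $f(s_0)>0$ by (b).

Let $s$ be visited by $y$, so that $y(s)$ is supported on critical actions. Let $\sigma$ be optimal from $s$, with first mixed action $x$. By Lemma 1, $x\in P_s$, and every continuation that can arise after one round against $y(s)$ is optimal. Therefore
$$\gamma(s,\sigma,y)\le\delta v(s,x,y(s))+\delta f(s,x,y(s))=v(s)+\delta f(s,x,y(s)).$$
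This proves (3), and Lemma 3 gives a trap.

**(c) ⇒ (d).** By (Q1) and Lemma 2, $q$ beats every strategy that is not tight. Let $\mathcal T$ be the set of all tight strategies, with or without memory. While $\mathcal T$ is nonempty, perform the following three steps.

1. *Pool.* Let $R$ be the set of states visited by some member of $\mathcal T$. For $s\in R$, let $y(s)$ be uniform on the actions used at $s$ by some member of $\mathcal T$. Define $y$ arbitrarily elsewhere. If $\tau$ uses $b$ at $s$, then it visits every $t$ with $\delta(t\mid s,q(s),b)>0$. Hence $y$ visits only states of $R$, and so $y$ is tight. By (c), it has a trap $C\subseteq R$, with mixed actions $p(s)$ for $s\in C$.

2. *Trap.* The strategy $p_C$ beats every $\tau\in\mathcal T$ that visits $C$. Indeed, $p_C$ agrees with $q$ outside $C$, so the play under $(p_C,\tau)$ enters $C$ with positive probability. By (Q2), every history possible under $(p_C,\tau)$ is possible under $(q,\tau)$. So at $s\in C$ Bertrand plays only actions in the support of $y(s)$, and the play never leaves $C$. Lemma 2 applies.

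3. *Delete.* Remove from $\mathcal T$ all strategies that visit $C$.

Later traps consist of states visited by surviving strategies, so they are disjoint from $C$. The process therefore ends, with $\mathcal T=\emptyset$, after producing disjoint traps $C_1,\dots,C_k\subseteq N$.

Since the traps are disjoint, $p$ is well defined on their union. Put $p=q$ elsewhere. Every strategy of Bertrand is beaten by one of
$$q,\ p_{C_1},\ \dots,\ p_{C_k}.\tag{4}$$
These are components of the statewise mixture of $p$ and $q$, and all its components are optimal by Lemma 2. So the mixture is hyperoptimal. ∎

**Proof of Theorem A(1).** Theorem 4 covers negative games, and absorbing games with $v(s_0)<0$.

In an absorbing game with $v(s_0)\ge0$, exchange the players and negate the rewards. The new game has value $-v(s_0)\le0$. Lemmas 1 and 2 then give Bertrand a memoryless strategy that holds every strategy of Ada to at most $v(s_0)$. So she has no hyperoptimal strategy. ∎

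This also proves the first two new statements, apart from sharpness. The equivalence (a) ⇔ (b) holds in all games of Theorem A. When (a) holds, the at most $|N|+1$ strategies in (4) already form a hyperoptimal mixture.

## 4. The two characterisations

It remains to read off condition (c) in each class.

First note that, under the hypothesis of Theorem 4, every state $s$ has a critical action. Otherwise $\varepsilon=\min_b c(s,q(s),b)$ is positive by (Q1). Then (2) shows that $q$ guarantees $v(s)+\varepsilon$ from $s$, which is impossible.

**Proof of Theorem A(2).** The case $v(s_0)\ge0$ was settled above. If $v(s_0)<0$, the only possible trap is $\{s_0\}$. A stalling $p$ makes it a trap for every tight memoryless $y$. Conversely, a trap for the strategy that plays all critical actions uniformly provides a stalling $p$. So (c) holds exactly when a stalling $p$ exists. ∎

**Proof of Theorem A(3).** We show that (c) holds exactly when $s_0\notin W$. Note that $S\setminus N\subseteq W$. Note also that, by randomising over vertices, Ada can play any element of $P_s$ in the auxiliary game.

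*Suppose $s_0\notin W$.* Let $y$ be tight and memoryless. After changing $y$ at states it does not visit, we may assume that it plays critical actions everywhere. Let $f(s)$ be the supremum, over Ada's strategies in the auxiliary game started at $s$, of the probability of never visiting $W$ against $y$.

Then $f=0$ on $W$, and conditioning on the first round gives (3). Also $f(s_0)>0$, since otherwise Bertrand would win from $s_0$ by playing $y$ until $W$ is reached and then switching to a winning strategy. By Lemma 3, $y$ has a trap, and this trap is disjoint from $W$.

*Suppose $s_0\in W$.* As in [2], for $s\in W$ let $B_s$ be the set of critical actions $b$ with $\delta(W\mid s,x,b)=1$ for all $x\in P_s$.

If $s\notin N$, then $B_s=B$. This is clear for absorbing $s$. Otherwise $v(s)=0=\max v$, so $c(s,x,b)\ge0$ forces $c(s,x,b)=0$ and forces all successors to have value $0$.

A winning strategy remains winning after every history that has positive probability against some strategy of Ada. So it keeps the play in $W$, and at $s\in W\cap N$ it plays only actions of $B_s$. In particular, these sets $B_s$ are nonempty too.

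Let $y(s)$ be uniform on $B_s$ for $s\in W$, and arbitrary elsewhere. Then $y$ visits only states of $W$ and is tight. Suppose it had a trap $C$, necessarily contained in $W\cap N$. Starting in $C$ and playing $p$, Ada would keep the auxiliary game in $C$ forever against a winning strategy. This is absurd, so (c) fails. ∎

**Remark.** For negative games, the strategy $p$ in [1] is independent of the initial state, equals $q$ on $W$, and plays vertices of $P_s$ outside $W$. Our proof gives these features too. Run the same elimination on all pairs $(s,\tau)$ with $s\notin W$ and $\tau$ tight from $s$. In each round, use the trap disjoint from $W$ found above, for the initial state of any surviving pair. Lemma 3 provides vertices on the traps. At the remaining states outside $W$, let $p(s)$ be any vertex, which leaves the strategies (4) unchanged.

## 5. Two examples

Both examples are built from the classical hide-or-run game (see [2]). In a hide-or-run state, one player waits or throws while the other hides or runs, and only the pair (wait, hide) repeats the state.

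We use one fact. If the runner runs with constant probability $\varepsilon>0$, then the state is left almost surely. Moreover, the exit (throw, run) has probability at most $\varepsilon$, because only the first throw can produce it.

### The bound $|N|+1$ is sharp

Take hide-or-run states $1,\dots,n$ with Ada as the thrower, and start at state $1$. At state $i$, the pair (throw, run) leads to $i+1$, and the other two exits absorb with reward $-1$. State $n+1$ is absorbing with reward $0$. By the fact above, states $1,\dots,n$ have value $-1$, so every strategy of Ada is optimal.

Ada beats a memoryless $y$ by waiting at the states where $y$ never runs and throwing at the others. So (b) holds, and she has a hyperoptimal strategy.

For $1\le i\le n+1$, let $\tau_i$ run at the states below $i$ and hide at the others. A memoryless $x$ beats $\tau_i$ only if $i$ is the first state at which $x$ never throws, where we take $i=n+1$ if there is no such state. So a hyperoptimal mixture of memoryless strategies needs $n+1$ components.

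### General recursive games

**Proposition 5.** *There is a recursive game with two non-absorbing states in which Ada has a hyperoptimal strategy, but no mixture of memoryless strategies is hyperoptimal.*

*Proof.* The initial state is $s$. Ada chooses rows, and numbers denote absorbing rewards.

| State $s$ | hide | run |
|---|---|---|
| **wait** | $s$ | $t$ or $-3$, each with probability $1/2$ |
| **throw** | $-1$ | $0$ |

| State $t$ | wait | throw |
|---|---|---|
| **hide** | $t$ | $1$ |
| **run** | $1$ | $0$ |

From $t$ the payoff is at most $1$, and Ada guarantees $1-\varepsilon$ by running with constant probability $\varepsilon$. From $s$, Bertrand holds her to $-1+\varepsilon$ by running with constant probability $\varepsilon$. So $v(s)\le-1$.

*A hyperoptimal strategy.* Let $\varepsilon_n=2^{-n-2}$. In round $n\ge0$ at $s$, Ada throws with probability $\varepsilon_n$. If that round leads to $t$, she runs there with constant probability $\varepsilon_n$.

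Given that Bertrand runs at $s$ in round $n$, her expected payoff is at least
$$-(1-\varepsilon_n)(1+\varepsilon_n/2)>-1.$$
Plays in which he never runs pay $-1$ or $0$. So she gets more than $-1$ if he runs with positive probability. If he almost surely never runs, the play stays at $s$ with probability $\prod_n(1-\varepsilon_n)>0$, and again she gets more than $-1$. Hence $v(s)=-1$ and this strategy is hyperoptimal.

*No mixture of memoryless strategies is hyperoptimal.* If every component throws with positive probability at $s$, Bertrand obtains exactly $-1$ by always hiding. So assume that some component never throws.

Let $\tau_n$ hide for $n$ rounds and then run. At $t$, it throws at once with probability $1/2$, and otherwise waits forever. A component that runs with probability $\lambda$ at $t$ earns $1/2$ from $t$ if $\lambda=0$, and $1-\lambda/2$ if $\lambda>0$. Both amounts are less than $1$.

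Against $\tau_n$, a component that never throws therefore earns an amount below $-1$ that does not depend on $n$. The payoff of every other component tends to $-1$ as $n\to\infty$. So for large $n$ the mixture earns less than $-1$. ∎
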